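\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{claim}[definition]{Claim}
\newtheorem{problem}[definition]{Problem}
\newtheorem{observation}[definition]{Observation}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\oN}{\overline{N}}

\begin{document}
\title{A sharp positive co-degree stability theorem for $\cK_{\ell+1}^{r}$-free hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $r$-uniform hypergraph ($r$-graph) is $\cK_{\ell+1}^r$-free if it has no $\ell+1$ vertices every two of which lie in a common edge. We prove that for all $\ell\ge r\ge 2$, every $\cK_{\ell+1}^r$-free $r$-graph on $n$ vertices with minimum positive co-degree greater than
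\[
\max\left\{\frac{2(\ell-r+1)}{2\ell+1},\ \frac{3\ell-3r+2}{3\ell-1}\right\}n
\]
is $\ell$-partite. The bound is optimal for every $\ell$ and $r$. The case $r=2$ is the Andr\'asfai--Erd\H{o}s--S\'os theorem. Hou, Li, Yang, Zeng and Zhang proved the case $r=3$ for saturated $3$-graphs and asked whether saturation is needed, and Liu, Ren and Wang treated the case $\ell=r$. Our theorem answers that question for every $\ell$ and extends the answer to every uniformity.

We also determine the shadow graphs of all extremal examples, and we show that asymptotically the same bound works when only the expansion of one edge-critical graph is forbidden.
\end{abstract}

\section{Introduction}\label{sec:intro}

An \emph{$r$-graph} $\cH$ is a family of $r$-element subsets, called edges, of a finite vertex set. It is \emph{$\ell$-partite} if its vertices can be divided into $\ell$ classes so that no edge has two vertices in one class. For $\ell\ge r\ge2$, we call $\cH$ \emph{$\cK_{\ell+1}^r$-free} if there are no $\ell+1$ vertices every two of which lie in a common edge. We call it \emph{$\cK_{\ell+1}^r$-saturated} if, in addition, adding any new edge destroys this property.

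Mubayi~\cite{Mu} introduced this condition and generalized Tur\'an's theorem~\cite{Tu}: the balanced complete $\ell$-partite $r$-graph has the most edges among the $\cK_{\ell+1}^r$-free $r$-graphs of a given order. Liu, Mubayi and Reiher~\cite{LMR} showed that a large $\cK_{\ell+1}^r$-free $r$-graph is itself $\ell$-partite once its minimum degree is close enough to the extremal value. For graphs, the optimal form of this statement is classical.

\begin{theorem}[Andr\'asfai, Erd\H{o}s and S\'os~\cite{AES}]\label{thm:AES}
Let $\ell\ge2$. If an $n$-vertex graph contains no $K_{\ell+1}$ and has minimum degree greater than $\frac{3\ell-4}{3\ell-1}n$, then it is $\ell$-partite.
\end{theorem}

When $r\ge3$, an $\ell$-partite $r$-graph on more than $\ell$ vertices has $(r-1)$-sets that lie in no edge, so the ordinary minimum co-degree cannot play the role of the minimum degree here. The following parameter of Balogh, Lemons and Palmer~\cite{BLP} ignores such sets; see~\cite{HLP} for the associated Tur\'an problem.

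\begin{definition}[Minimum positive co-degree]
The co-degree of an $(r-1)$-set in an $r$-graph $\cH$ is the number of edges containing it. For nonempty $\cH$, we write $\delta^+_{r-1}(\cH)$ for the smallest nonzero co-degree.
\end{definition}

Hou, Li, Yang, Zeng and Zhang obtained an analogue of Theorem~\ref{thm:AES} for this parameter.

\begin{theorem}[Hou, Li, Yang, Zeng and Zhang~\cite{HLYZZ}]\label{thm:HLYZZ}
Let $\cH$ be a $\cK_{\ell+1}^3$-saturated $3$-graph on $n$ vertices. If $\ell=3$ and $\delta_2^+(\cH)>\frac27n$, or if $\ell\ge4$ and $\delta_2^+(\cH)>\frac{3\ell-7}{3\ell-1}n$, then $\cH$ is $\ell$-partite.
\end{theorem}

They asked whether ``saturated'' can be replaced by ``free''. One cannot simply add edges until $\cH$ is saturated, because a new edge may create a small positive co-degree. Liu, Ren and Wang answered the question for $\ell=3$ by means of a theorem on the generalized triangle $\mathrm T_r$, whose edges are $\{1,\dots,r\}$, $\{1,\dots,r-1,r+1\}$ and $\{r,\dots,2r-1\}$.

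\begin{theorem}[Liu, Ren and Wang~\cite{LRW}]\label{thm:LRW}
Let $r\ge3$ and $n\ge (r-1)(2r+1)/2$. An $n$-vertex $r$-graph $\cH$ with no copy of $\mathrm T_r$ and with $\delta^+_{r-1}(\cH)>\frac{2n}{2r+1}$ is $r$-partite.
\end{theorem}

A $\cK_{r+1}^r$-free $r$-graph contains no $\mathrm T_r$, so Theorem~\ref{thm:LRW} covers the case $\ell=r$. To our knowledge, the optimal bound for $\cK_{\ell+1}^r$-free $r$-graphs was not known for any $\ell>r\ge3$. Our first result determines it in all cases.

\begin{theorem}\label{thm:main}
Let $\ell\ge r\ge2$ be integers, and put
\[
f(\ell,r)=\max\left\{\frac{2(\ell-r+1)}{2\ell+1},\ \frac{3\ell-3r+2}{3\ell-1}\right\}.
\]
If $\cH$ is a $\cK_{\ell+1}^r$-free $r$-graph on $n$ vertices with $\delta_{r-1}^+(\cH)>f(\ell,r)n$, then $\cH$ is $\ell$-partite.
\end{theorem}

There is no restriction on $n$, and the constant is optimal for every $\ell$ and $r$, even among saturated $r$-graphs. For $r=3$ the constants are those of Theorem~\ref{thm:HLYZZ}, so the question of~\cite{HLYZZ} has a positive answer. The first term in the maximum is the larger one exactly when $3\ell<5r-4$. Thus the exceptional value $2/7$ in Theorem~\ref{thm:HLYZZ} belongs to a range of $\ell$ whose length grows linearly with $r$. For example, $f(5,4)=4/11$, although the second term equals $5/14$.

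Our second result describes the case of equality. The \emph{shadow graph} $\partial_{r-2}\cH$ has the same vertices as $\cH$, and its edges are the pairs that lie in an edge of $\cH$. Let $W_\ell(a,b)$ be the graph whose vertex set is the disjoint union of independent sets $A_1,\dots,A_5$ of size $a$ and $B_1,\dots,B_{\ell-2}$ of size $b$. Each $A_i$ is completely joined to $A_{i+1}$ (indices modulo $5$), each $B_j$ is completely joined to all the other sets, and there are no further edges.

\begin{theorem}\label{thm:extremal}
Let $\ell\ge r\ge3$, and let $\cH$ be a $\cK_{\ell+1}^r$-free $r$-graph on $n$ vertices with $\delta_{r-1}^+(\cH)=f(\ell,r)n$. If $\cH$ is not $\ell$-partite, then $\partial_{r-2}\cH$ is isomorphic to $W_\ell(a,b)$ for some positive integers $a,b$ with
\begin{equation}\label{eq:ab}
\begin{cases}
b=2a & \text{if } 3\ell<5r-4,\\
2a\le b\le 3a & \text{if } 3\ell=5r-4,\\
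b=3a & \text{if } 3\ell>5r-4.
\end{cases}
\end{equation}
Conversely, every such graph $W_\ell(a,b)$ arises in this way.
\end{theorem}

A graph is \emph{edge-critical} if deleting some edge lowers its chromatic number. Erd\H{o}s and Simonovits~\cite{ES} extended Theorem~\ref{thm:AES} asymptotically to these graphs, and our third result does the same for Theorem~\ref{thm:main}. The \emph{expansion} $F^{(r)}$ of a graph $F$ is the $r$-graph obtained by adding $r-2$ new vertices to each edge of $F$, with disjoint sets used for different edges.

\begin{theorem}\label{thm:critical}
Let $\ell\ge r\ge3$, let $F$ be an edge-critical graph with chromatic number $\ell+1$, and let $\varepsilon>0$. If $n$ is sufficiently large, then every $n$-vertex $r$-graph $\cH$ with no copy of $F^{(r)}$ and with $\delta_{r-1}^+(\cH)>(f(\ell,r)+\varepsilon)n$ is $\ell$-partite. For $F=K_{\ell+1}$ this also holds with $\varepsilon=0$.
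\end{theorem}

The constant $f(\ell,r)$ cannot be lowered when $F$ contains $K_{\ell+1}$. The case $F=K_{r+1}$ was obtained in~\cite{LRW}.

The proof of Theorem~\ref{thm:HLYZZ} counts triangles on a wheel-like subgraph supplied by a lemma of Brandt~\cite{Br}. It relies on the fact that, under saturation, every triangle of the shadow graph is an edge of $\cH$. Without saturation, the co-degree condition says nothing directly about a prescribed clique. We use a greedy argument in links to find cliques with many common neighbours inside any large set. We then show that having a common $K_{\ell-1}$ in the neighbourhood is an equivalence relation. As in~\cite{Br,HLYZZ}, the obstruction is a $5$-cycle joined to a clique. Colour classes were also recovered by comparing neighbourhoods in the work of Hou, Liu and Zhao~\cite{HLZ}.

Section~\ref{sec:prelim} collects notation and lemmas. Theorems~\ref{thm:main} and~\ref{thm:extremal} are proved in Section~\ref{sec:main}, together with the constructions, and Theorem~\ref{thm:critical} is proved in Section~\ref{sec:critical}. We close with two problems in Section~\ref{sec:remarks}.

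\section{Preliminaries}\label{sec:prelim}

Let $\cH$ be a nonempty $r$-graph on a vertex set $V$, and let $G=\partial_{r-2}\cH$ (so $G=\cH$ if $r=2$). Adjacency, cliques and independent sets refer to $G$ unless we say otherwise. We write $N(x)$ for the neighbourhood of $x$ in $G$ and $\oN(x)=V\setminus N(x)$; note that $x\in\oN(x)$. For $S\subseteq V$, let $N(S)=\bigcap_{x\in S}N(x)$, with $N(\emptyset)=V$. We abbreviate $S\cup\{x\}$ to $S+x$.

A \emph{face} is a subset of an edge of $\cH$. For a face $S$ with $|S|\le r-1$, let $\Gamma(S)$ be the set of vertices $x\notin S$ for which $S+x$ is a face. The \emph{link} $L(S)=\{E\setminus S: S\subseteq E\in\cH\}$ is regarded as an $(r-|S|)$-graph on $\Gamma(S)$, so it has no isolated vertices. We have $\Gamma(S)\subseteq N(S)$ and $\Gamma(\{x\})=N(x)$, and we write $L(x)$ for $L(\{x\})$. The next facts follow at once from the definitions and will be used without reference.

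\begin{observation}
\begin{itemize}
\item[(a)] $\cH$ is $\cK_{\ell+1}^r$-free if and only if $G$ is $K_{\ell+1}$-free, and $\cH$ is $\ell$-partite if and only if $G$ is.
\item[(b)] If $S\subseteq S'$ are faces of size at most $r-1$, then $\Gamma(S')\subseteq\Gamma(S)$. In particular $|\Gamma(S)|\ge\delta_{r-1}^+(\cH)$.
\item[(c)] If $S$ is a face with $|S|\le r-2$, then the minimum positive co-degree of $L(S)$ is at least that of $\cH$. The union of $S$ with any clique of the shadow graph of $L(S)$ is a clique of $G$.
\end{itemize}
\end{observation}

The following lemma is our substitute for saturation. Its conclusion is what one would obtain greedily if every vertex had at most $\beta$ non-neighbours, but individual vertices are allowed to have more.

\begin{lemma}\label{lem:key}
Let $k\ge1$ and $j\ge k+1$ be integers, and let $\beta>0$. Suppose that $\cH$ is a $(k+1)$-graph on $n$ vertices, none of them isolated, with $\delta_k^+(\cH)\ge n-k\beta$. Then every set $P$ of more than $(j-1)\beta$ vertices contains a $j$-clique $R$ with $|N(R)|\ge n-j\beta$.
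\end{lemma}

\begin{proof}
We use induction on $k$. If $|\oN(x)|\le\beta$ for all $x\in P$, then we can choose a $j$-clique in $P$ one vertex at a time, and it has at least $n-j\beta$ common neighbours. This is always the case when $k=1$.

So let $k\ge2$, and suppose that $x\in P$ has $|\oN(x)|>\beta$. Define $\beta'$ by
\[
(k-1)\beta'=k\beta-|\oN(x)|=|N(x)|-(n-k\beta).
\]
Then $\beta'<\beta$. The link $L(x)$ is a $k$-graph on $N(x)$ with minimum positive co-degree at least $n-k\beta=|N(x)|-(k-1)\beta'$. Since its co-degrees are smaller than $|N(x)|$, we have $\beta'>0$. Moreover,
\[
|P\cap N(x)|>(j-1)\beta-|\oN(x)|=(j-1-k)\beta+(k-1)\beta'\ge(j-2)\beta'.
\]
The induction hypothesis, applied to $L(x)$ with $j-1$ in place of $j$, gives a $(j-1)$-clique $R'\subseteq P\cap N(x)$ with
\[
|N(R'+x)|\ge|N(x)|-(j-1)\beta'=n-k\beta-(j-k)\beta'\ge n-j\beta.
\]
We take $R=R'+x$.
\end{proof}

\begin{lemma}\label{lem:faces}
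Let $\ell\ge r\ge2$, and let $\cH$ be a nonempty $\cK_{\ell+1}^r$-free $r$-graph. Every face $S$ with $|S|\le r-1$ satisfies
\[
|\Gamma(S)|\ge\frac{\ell-|S|}{\ell-r+1}\,\delta_{r-1}^+(\cH).
\]
\end{lemma}

\begin{proof}
Write $s=|S|$ and $\delta=\delta_{r-1}^+(\cH)$. The case $s=r-1$ is the definition of $\delta$. For $s\le r-2$, put $\beta=(|\Gamma(S)|-\delta)/(r-s-1)>0$. The shadow graph of $L(S)$ has no clique of size $\ell-s+1$. Hence Lemma~\ref{lem:key}, applied to $L(S)$ with $P=\Gamma(S)$, gives $|\Gamma(S)|\le(\ell-s)\beta$. This rearranges to the stated inequality.
\end{proof}

The last two statements of this section are needed only for Theorem~\ref{thm:critical}. The first is a routine embedding argument of the kind used in~\cite{LRW}.

\begin{lemma}\label{lem:embed}
Let $F$ be a graph and let $\cH$ be an $r$-graph with $\delta_{r-1}^+(\cH)\ge|V(F^{(r)})|$. If $\partial_{r-2}\cH$ contains $F$, then $\cH$ contains $F^{(r)}$.
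\end{lemma}

\begin{proof}
Fix a copy of $F$. Enlarge its edges in turn to edges of $\cH$, adding one previously unused vertex at a time. This is possible because $|\Gamma(S)|\ge|V(F^{(r)})|$ for every face $S$ of size at most $r-1$.
\end{proof}

\begin{theorem}[Erd\H{o}s~\cite{Er}]\label{thm:Erdos}
Let $\ell\ge2$, $s\ge1$ and $\eta>0$. If $n$ is sufficiently large, then every $\ell$-graph on $n$ vertices with at least $\eta n^\ell$ edges contains a complete $\ell$-partite $\ell$-graph with $s$ vertices in each part.
\end{theorem}

\section{The positive co-degree threshold}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $\cH$ be a $\cK_{\ell+1}^r$-free $r$-graph. We call two vertices $x,y$, not necessarily distinct, \emph{$\ell$-close} if $N(x)\cap N(y)$ contains an $(\ell-1)$-clique. When $\ell$ is understood, we say \emph{close} and write $x\sim y$. Close vertices are not adjacent, since $G$ is $K_{\ell+1}$-free. Deleting isolated vertices preserves the hypothesis of Theorem~\ref{thm:main}, so it is enough to prove the following.

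\begin{proposition}\label{prop:main}
Let $\ell\ge r\ge2$, and let $\cH$ be a $\cK_{\ell+1}^r$-free $r$-graph on $n$ vertices, none of them isolated, with $\delta_{r-1}^+(\cH)>f(\ell,r)n$. Then being $\ell$-close is an equivalence relation with exactly $\ell$ classes.
\end{proposition}

We argue by induction on $r$, for all $\ell$ at once. The induction hypothesis will not be invoked when $r=2$. Write
\[
\delta=\delta_{r-1}^+(\cH),\qquad k=r-1,\qquad m=\ell-r+1,
\]
so that $\ell=k+m$. \emph{In all the claims below we assume only that $\delta\ge f(\ell,r)n$}, because we shall use them again in Section~\ref{sec:extremal}.

It is convenient to rescale cardinalities. For $X\subseteq V$, let $\mu(X)=m|X|/\delta$, and define $z$ by $\mu(V)=\ell+z$. A direct calculation shows that $\delta\ge f(\ell,r)n$ is equivalent to
\begin{equation}\label{eq:z}
z\le\min\left\{\frac12,\ \frac{k}{3m-1}\right\},
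\end{equation}
and that strict inequality in one corresponds to strict inequality in the other. Lemma~\ref{lem:key} is homogeneous, so we may use it with all sizes measured by $\mu$; in these units $\delta$ equals $m$. Lemma~\ref{lem:faces} says that
\begin{equation}\label{eq:faces}
\mu(\Gamma(S))\ge\ell-|S|\qquad\text{for every face $S$ with }|S|\le k.
\end{equation}
In particular $z\ge0$. Adding one vertex at a time, we also obtain from~\eqref{eq:faces} the following.
\begin{itemize}
\item[$(*)$] Let $S$ be a face with $|S|\le k$, and let $|S|\le t\le r$. If $M\subseteq V$ satisfies $\mu(M\cap\Gamma(S))<\ell-t+1$, then $S$ can be enlarged to a face of size $t$ by adding vertices outside $M$.
\end{itemize}

Put $\beta=1+z/k$, so that
\[
\mu(V)=m+k\beta\qquad\text{and}\qquad 1\le\beta\le\frac{3m}{3m-1}.
\]
Let $D(x)=\mu(\oN(x))$, and call $x$ \emph{small} if $D(x)>\beta$. If $k=1$, then $\mu(N(x))\ge m=\mu(V)-\beta$, so there are no small vertices. For a small vertex $x$, define $\beta_x$ by
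\[
\mu(N(x))=m+(k-1)\beta_x.
\]
Then $\beta_x<\beta$, and $\beta_x\ge1$ by~\eqref{eq:faces}. For all other vertices put $\beta_x=\beta$. Finally, let
\[
\tau_x=m-(m-1)\beta_x\qquad\text{and}\qquad\tau=m-(m-1)\beta.
\]
The upper bound on $\beta$ is equivalent to $\tau\ge\frac23\beta$. Thus every vertex $x$ satisfies
\begin{gather}
\tfrac23\le\tau\le\tau_x\le1,\label{eq:tau}\\
\mu(N(x))\ge m+(k-1)\beta_x=\tau_x+(\ell-2)\beta_x.\label{eq:deg}
\end{gather}

The two terms in the definition of $f(\ell,r)$ correspond to the two endpoint values of the affine function
\[
g(t)=\tfrac32\bigl(m-(m-1)t\bigr)-\bigl(\mu(V)-m-(k-1)t\bigr)
\]
on the interval $[1,\beta]$. Indeed,
\begin{equation}\label{eq:g}
g(1)=\frac12-z\qquad\text{and}\qquad g(\beta)=\frac32\tau-\beta=\frac12\left(1-\frac{(3m-1)z}{k}\right).
\end{equation}

\begin{claim}\label{cl:D}
Every vertex $x$ satisfies $D(x)\le\frac32\tau_x$. If equality holds, then $g(\beta_x)=0$ and~\eqref{eq:deg} is an equality. If $\delta>f(\ell,r)n$, then the inequality is strict.
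\end{claim}

\begin{proof}
By~\eqref{eq:deg} we have $\frac32\tau_x-D(x)\ge g(\beta_x)$. By~\eqref{eq:z} and~\eqref{eq:g}, the function $g$ is nonnegative at both ends of $[1,\beta]$, and hence throughout. If~\eqref{eq:z} is strict, then $g$ is positive at both ends, and hence throughout.
\end{proof}

\begin{claim}\label{cl:avoid}
Let $x\in V$ and $M\subseteq V$.
\begin{itemize}
\item[(a)] If $\mu(M\cap N(x))<\tau_x$, then $N(x)\setminus M$ contains an $(\ell-1)$-clique.
\item[(b)] If $\mu(M\cap N(x))<1+\tau_x$, then $N(x)\setminus M$ contains an $(\ell-2)$-clique $R$ with $\mu(N(R+x))\ge\tau_x$.
\end{itemize}
\end{claim}

\begin{proof}
If $m=1$, then $\ell=r$ and $\tau_x=1$. We apply $(*)$ to $S=\{x\}$, with $t=\ell$ for (a) and $t=\ell-1$ for (b). In the latter case $R+x$ is a face of size $k$, so $\mu(N(R+x))\ge1$.

Now let $m\ge2$ and $P=N(x)\setminus M$. Put $j=\ell-1$ in (a) and $j=\ell-2$ in (b). In both cases $j\ge k$, and $\mu(P)>(j-1)\beta_x$ by~\eqref{eq:deg} and $\beta_x\ge1$.

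If $x$ is small, we apply Lemma~\ref{lem:key} to the $k$-graph $L(x)$ with parameter $\beta_x$. It gives a $j$-clique $R\subseteq P$ with $\mu(N(R+x))\ge\mu(N(x))-j\beta_x$. For $j=\ell-2$ this bound equals $\tau_x$.

If $x$ is not small and $j\ge k+1$, we apply Lemma~\ref{lem:key} to $\cH$ with parameter $\beta$. It gives a $j$-clique $R\subseteq P$ with $\mu(N(R+x))\ge\mu(V)-j\beta-D(x)\ge\mu(V)-(j+1)\beta$. For $j=\ell-2$ this bound equals $\tau=\tau_x$.

The only remaining case is (b) with $m=2$ and $x$ not small. Here $\tau_x=2-\beta$, so $\mu(V\setminus P)<\beta+1+\tau_x=3$. By $(*)$ with $S=\emptyset$ and $t=k=\ell-2$, the set $P$ contains a face $R$ of size $k$. Then $\mu(N(R+x))\ge m-D(x)\ge2-\beta=\tau_x$.
\end{proof}

Taking $M=\emptyset$ in (a), we see that every vertex lies in an $\ell$-clique and is close to itself. The next claim is where the induction hypothesis enters.

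\begin{claim}\label{cl:link}
If $w$ is small, then $N(w)$ can be partitioned into $\ell-1$ sets, each consisting of pairwise close vertices.
\end{claim}

\begin{proof}
As small vertices exist, we have $k\ge2$. The link $L(w)$ is a $\cK_\ell^{r-1}$-free $(r-1)$-graph on $N(w)$ with minimum positive co-degree at least $\delta$. We have $\mu(N(w))=\ell-1+z'$, where
\[
z'=(k-1)(\beta_w-1)<\frac{k-1}{k}\,z\le\min\left\{\frac12,\ \frac{k-1}{3m-1}\right\}.
\]
This is the strict form of~\eqref{eq:z} for the pair $(\ell-1,r-1)$, which has the same value of $m$. Hence $\delta>f(\ell-1,r-1)|N(w)|$, and Proposition~\ref{prop:main} applies to $L(w)$. Two vertices that are $(\ell-1)$-close in $L(w)$ are $\ell$-close in $\cH$, because we can add $w$ to the clique in their common neighbourhood.
\end{proof}

\begin{claim}\label{cl:block}
Let $Q$ be an $(\ell-1)$-clique and let $w\in Q$. There is a set $C\supseteq N(Q)$ of pairwise close vertices with $\mu(C)\ge\tau_w$. If $w$ is small, or if $Q$ has no small vertex, then we can also require that $C\subseteq N(w)$.
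\end{claim}

\begin{proof}
If $Q$ has no small vertex, take $C=N(Q)$. Its vertices are pairwise close, and $\mu(C)\ge\mu(V)-(\ell-1)\beta=\tau=\tau_w$.

Suppose that $w$ is small, and consider the $\ell-1$ sets from Claim~\ref{cl:link}. They are independent in $G$, so $Q\setminus\{w\}$ meets exactly $\ell-2$ of them, and $N(Q)$ lies in the remaining set $C$. The set $N(w)\setminus C$ is a union of $\ell-2$ independent sets and contains no $(\ell-1)$-clique. Hence $\mu(C)\ge\tau_w$ by Claim~\ref{cl:avoid}(a).

Finally, if $w$ is not small but some $w'\in Q$ is, we use the set obtained for $w'$ and note that $\tau_{w'}\ge\tau=\tau_w$.
\end{proof}

For $x,y\in V$, define
\[
\iota(x,y)=\mu\bigl(\oN(x)\cap\oN(y)\bigr),\qquad \rho(x,y)=\mu\bigl(N(x)\setminus N(y)\bigr)=D(y)-\iota(x,y).
\]
The function $\rho$ need not be symmetric, but it satisfies $\rho(x,y)\le\rho(x,v)+\rho(v,y)$. A set of pairwise close vertices that contains $x$ and $y$ lies in $\oN(x)\cap\oN(y)$. Therefore Claim~\ref{cl:block} gives
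\begin{equation}\label{eq:iota}
\iota(x,y)\ge\tau_w\quad\text{whenever $Q$ is an $(\ell-1)$-clique, $w\in Q$ and $x,y\in N(Q)$.}
\end{equation}

\begin{claim}\label{cl:gap}
Let $x,y\in V$.
\begin{itemize}
\item[(a)] If $x\sim y$, then $\rho(x,y)<\tau_y$.
\item[(b)] If $x\not\sim y$, then $\rho(x,y)\ge\tau_x$ and $\iota(x,y)\le\frac12$.
\end{itemize}
\end{claim}

\begin{proof}
If $x\sim y$, then $\iota(x,y)\ge\frac23$ by~\eqref{eq:iota} and~\eqref{eq:tau}. By Claim~\ref{cl:D} and $\tau_y\le1$, we get $\rho(x,y)\le\frac32\tau_y-\frac23<\tau_y$.

If $x\not\sim y$, then Claim~\ref{cl:avoid}(a) with $M=\oN(y)$ shows that $\rho(x,y)\ge\tau_x$. Since $\iota$ and $\sim$ are symmetric, we may assume for the last assertion that $\tau_x\ge\tau_y$. Then $\iota(x,y)=D(y)-\rho(x,y)\le\frac32\tau_y-\tau_x\le\frac12$.
\end{proof}

A \emph{wheel} consists of an $(\ell-2)$-clique $R$ and a $5$-cycle $x_1x_2x_3x_4x_5$ in $N(R)$. Since $N(R)$ contains no triangle, every closed walk of length five in $N(R)$ is a $5$-cycle.

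\begin{claim}\label{cl:wheel}
Suppose that $R$ and $x_1x_2x_3x_4x_5$ form a wheel. Then, with indices modulo $5$, every $i$ satisfies
\[
D(x_i)=\tfrac32\tau_{x_i}\qquad\text{and}\qquad\iota(x_{i-1},x_{i+1})=\rho(x_i,x_{i-1})=\rho(x_i,x_{i+1})=\tau_{x_i}.
\]
\end{claim}

\begin{proof}
By~\eqref{eq:iota} with $Q=R+x_i$, we have $\iota(x_{i-1},x_{i+1})\ge\tau_{x_i}$. The vertices $x_i$ and $x_{i+4}$ are adjacent, so they are not close. Claim~\ref{cl:gap}(b) now gives
\begin{align*}
\tau_{x_i}\le\rho(x_i,x_{i+4})&\le\rho(x_i,x_{i+2})+\rho(x_{i+2},x_{i+4})\\
&\le D(x_{i+2})-\tau_{x_{i+1}}+D(x_{i+4})-\tau_{x_{i+3}}.
\end{align*}
Summing over $i$, we obtain $3\sum_i\tau_{x_i}\le2\sum_iD(x_i)$. By Claim~\ref{cl:D}, equality holds here, and therefore in every inequality used. This proves all the assertions except the one about $\rho(x_i,x_{i+1})$, which follows by reversing the cycle.
\end{proof}

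Call a vertex $v$ \emph{mixed} if there is an edge $u_1u_2$ of $G$ with $u_1\sim v$ and $u_2\sim v$.

\begin{claim}\label{cl:mixed}
If there is a mixed vertex, then $G$ contains a wheel.
\end{claim}

\begin{proof}
Choose a mixed vertex $v$ with $\tau_v$ as large as possible, and an edge $u_1u_2$ with both ends close to $v$.

We first show that $u_1$ is mixed. Write $\{v,u_2\}=\{p,q\}$ with $\tau_p\ge\tau_q$, and let $M=\oN(q)\cup\oN(u_1)$. A vertex of $M\cap N(p)$ either lies outside $N(q)$, or lies in $N(p)\cap N(q)\subseteq N(v)$ and outside $N(u_1)$. So Claim~\ref{cl:gap}(a) gives
\[
\mu(M\cap N(p))\le\rho(p,q)+\rho(v,u_1)<\tau_q+\tau_{u_1}\le\tau_p+1.
\]
By Claim~\ref{cl:avoid}(b), there is an $(\ell-2)$-clique $R'\subseteq N(\{v,u_1,u_2\})$ with $\mu(N(R'+p))\ge\tau_p>\rho(p,q)$. Hence some $w\in N(R'+p)$ is adjacent to $q$. Both $w$ and $u_1$ lie in $N(R'+u_2)$, so $w\sim u_1$. Also $v\sim u_1$, and $wv$ is an edge. Thus $u_1$ is mixed, and by symmetry so is $u_2$.

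By the choice of $v$ and Claim~\ref{cl:gap}(a), we now have $\rho(v,u_i)<\tau_{u_i}\le\tau_v\le1$ for $i=1,2$. Apply Claim~\ref{cl:avoid}(b) to $v$ and $M=\oN(u_1)\cup\oN(u_2)$. We obtain an $(\ell-2)$-clique $R\subseteq N(\{v,u_1,u_2\})$ with $\mu(N(R+v))\ge\tau_v$. As $\rho(v,u_i)<\tau_v$, there is a vertex $w_i\in N(R+v)$ adjacent to $u_i$. Then $vw_1u_1u_2w_2v$ is a closed walk of length five in $N(R)$.
\end{proof}

\begin{claim}\label{cl:classes}
If there is no mixed vertex, then $\sim$ is an equivalence relation with exactly $\ell$ classes, and every class $Y$ has $\mu(Y)\ge\frac23$.
\end{claim}

\begin{proof}
Suppose that $x\sim v\sim y$. By Claim~\ref{cl:block}, there is a set $C$ of pairwise close vertices with $x,v\in C$ and $\mu(C)\ge\frac23$. The vertex $y$ and all vertices of $C$ are close to $v$. Since $v$ is not mixed, $y$ has no neighbour in $C$. Neither has $x$, so $\iota(x,y)\ge\frac23$, and $x\sim y$ by Claim~\ref{cl:gap}(b). Thus $\sim$ is an equivalence relation. Taking $x=v=y$ shows that every class has measure at least $\frac23$.

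The classes are independent and $G$ contains an $\ell$-clique $K$, so there are at least $\ell$ classes. We show that there are no more.

Suppose first that there is a small vertex $w$. By Claim~\ref{cl:link}, at most $\ell-1$ classes meet $N(w)$. If a class $Y$ does not meet $N(w)$ and $y\in Y$, then $\iota(w,y)\ge\mu(Y)\ge\frac23$, so $y\sim w$. Hence there is only one such class.

Suppose now that no vertex is small. Every vertex lies in $\oN(x)$ for at least one $x\in K$, and if it does so for exactly one $x\in K$, then it is close to $x$. Let $Z$ be the set of vertices that lie in at least two of these sets. Then $\mu(V)+\mu(Z)\le\sum_{x\in K}D(x)\le\ell\beta$, so
\[
\mu(Z)\le m(\beta-1)\le\frac{m}{3m-1}\le\frac12.
\]
No class fits inside $Z$, so every class contains a vertex of $K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
If $\delta>f(\ell,r)n$, then Claims~\ref{cl:D} and~\ref{cl:wheel} show that $G$ has no wheel. By Claim~\ref{cl:mixed} there is no mixed vertex, and Claim~\ref{cl:classes} completes the induction step. This proves the proposition, and with it Theorem~\ref{thm:main}.
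\end{proof}

\subsection{Tightness of Theorem~\ref{thm:main}}\label{sec:tight}

The following construction extends those in~\cite{AES,HLYZZ,LRW}. Let $2a\le b\le3a$, and let $\mathcal W$ be the $r$-graph whose edges are the $r$-cliques of $W_\ell(a,b)$. It has $n=5a+(\ell-2)b$ vertices. Every edge of $W_\ell(a,b)$ lies in an $\ell$-clique, so $\partial_{r-2}\mathcal W=W_\ell(a,b)$. This graph has clique number $\ell$ and chromatic number $\ell+1$, and joining any two non-adjacent vertices creates a $K_{\ell+1}$. Hence $\mathcal W$ is $\cK_{\ell+1}^r$-saturated and not $\ell$-partite.

An $(r-1)$-clique has $0$, $1$ or $2$ vertices in $A_1\cup\dots\cup A_5$. With $m=\ell-r+1$, its co-degree is, respectively,
\[
5a+(m-2)b,\qquad 2a+(m-1)b\qquad\text{or}\qquad mb.
\]
Cliques of the second type always exist, and the second value is the smallest because $2a\le b\le3a$. Therefore
\[
\frac{\delta_{r-1}^+(\mathcal W)}{n}=\frac{2a+(m-1)b}{5a+(\ell-2)b}.
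\]
This ratio is $\frac{2m}{2\ell+1}$ for $b=2a$ and $\frac{3m-1}{3\ell-1}$ for $b=3a$. The first value exceeds the second exactly when $3\ell<5r-4$. When $3\ell=5r-4$ the two values agree, and the ratio is the same for all $b$ between $2a$ and $3a$. Thus $\delta_{r-1}^+(\mathcal W)=f(\ell,r)n$ whenever~\eqref{eq:ab} holds. This shows that Theorem~\ref{thm:main} is tight, and it proves the last assertion of Theorem~\ref{thm:extremal}.

\subsection{Proof of Theorem~\ref{thm:extremal}}\label{sec:extremal}

Let $\cH$ be as in the theorem and not $\ell$-partite. It has no isolated vertex, since otherwise we could delete that vertex and apply Theorem~\ref{thm:main}. We keep the notation of Section~\ref{sec:proof}; now $k\ge2$ and~\eqref{eq:z} is an equality. By Claims~\ref{cl:mixed} and~\ref{cl:classes}, there is a wheel, say with clique $R$ and cycle $x_1x_2x_3x_4x_5$. Put $C_i=\oN(x_{i-1})\cap\oN(x_{i+1})$. By Claim~\ref{cl:wheel}, $\mu(C_i)=\tau_{x_i}$.

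\begin{claim}\label{cl:Ci}
Each $C_i$ is independent, and $C_i=N(x_i)\setminus N(x_{i-1})=N(x_i)\setminus N(x_{i+1})$.
\end{claim}

\begin{proof}
We first check that either $x_i$ is small or $R+x_i$ has no small vertex. Suppose that $x_i$ is not small. Then $\frac32\tau=D(x_i)\le\beta\le\frac54$, so $\tau<1$ and $m\ge2$. A small vertex $w\in R$ would therefore have $\tau_w>\tau$, and~\eqref{eq:iota} would give $\mu(C_i)>\tau=\tau_{x_i}$, which is false.

Claim~\ref{cl:block} now gives a set $C\subseteq N(x_i)$ of pairwise close vertices that contains $x_{i-1}$ and $x_{i+1}$ and has $\mu(C)\ge\tau_{x_i}$. As $C\subseteq C_i$, we have $C=C_i$. So $C_i$ is independent and is contained in both $N(x_i)\setminus N(x_{i-1})$ and $N(x_i)\setminus N(x_{i+1})$. By Claim~\ref{cl:wheel}, these three sets have the same size.
\end{proof}

For $y\in V$, consider the set of vertices of the $5$-cycle adjacent to $y$. By Claim~\ref{cl:Ci}, if it contains two consecutive vertices, then it contains the next one as well, and hence all five. Otherwise it is an independent set of the cycle, and it is maximal because $C_i\subseteq N(x_i)$. So it equals $\{x_{i-1},x_{i+1}\}$ for some $i$. Let $A_i$ be the set of vertices of the latter kind, let $U=A_1\cup\dots\cup A_5$, and let $B=V\setminus U$.

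We have $C_i=A_{i-1}\cup A_{i+1}$, and these sets are independent. Hence every edge inside $U$ joins some $A_i$ to $A_{i+1}$. Also $\mu(U)=\mu(C_i)+D(x_i)=\frac52\tau_{x_i}$, so $\mu(A_{i-1})+\mu(A_{i+1})$ does not depend on $i$. It follows that all the $A_i$ have the same measure $a$, and that $\tau_{x_i}=2a$. Put $b=\beta_{x_1}$. By the equality case of Claim~\ref{cl:D},
\begin{equation}\label{eq:b}
2a=m-(m-1)b,\qquad\mu(B)=(\ell-2)b,\qquad g(b)=0.
\end{equation}
Since $B\subseteq N(x_1)\cap N(x_2)$, it contains no $(\ell-1)$-clique.

Let $y\in A_i$. Claim~\ref{cl:avoid}(a) with $M=U$ gives $\tau_y\le\mu(N(y)\cap U)\le2a$. Hence $3a\le D(y)\le\frac32\tau_y\le3a$, and therefore $N(y)=A_{i-1}\cup A_{i+1}\cup B$. It remains to determine $G[B]$.

\begin{claim}\label{cl:B}
Every $y\in B$ satisfies $\mu(N(y)\cap B)\ge(\ell-3)b$.
\end{claim}

\begin{proof}
Suppose not, and let $S=\{x_1,y\}$. This is a face, and $\Gamma(S)\subseteq C_1\cup(N(y)\cap B)$. By~\eqref{eq:faces} and~\eqref{eq:b},
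\[
m+k-2\le\mu(\Gamma(S))<2a+(\ell-3)b=m+(k-2)b.
\]
Hence $k\ge3$, and $\mu(\Gamma(S))=m+(k-2)b'$ for some $b'$ with $1\le b'<b$. If $m=1$, then $a=\frac12$ and $\mu(V)=\frac52+(\ell-2)b>\ell+\frac12$, contrary to~\eqref{eq:z}. So $m\ge2$, and
\[
\mu(\Gamma(S)\cap B)\ge m+(k-2)b'-2a=(m-1)b+(k-2)b'>(\ell-3)b'.
\]
Apply Lemma~\ref{lem:key} to the $(k-1)$-graph $L(S)$, with parameter $b'$ and $j=\ell-2$. It gives an $(\ell-2)$-clique in $\Gamma(S)\cap B$. Adding $y$ produces an $(\ell-1)$-clique in $B$, a contradiction.
\end{proof}

Thus $G[B]$ is $K_{\ell-1}$-free and has minimum degree at least $\frac{\ell-3}{\ell-2}|B|$. By the equality case of Tur\'an's theorem, it is a complete $(\ell-2)$-partite graph with parts of equal size. So $G$ is isomorphic to $W_\ell(a\delta/m,\,b\delta/m)$.

Finally, we use $g(b)=0$, $1\le b\le\beta$ and~\eqref{eq:g}. If $3\ell<5r-4$, then $z=\frac12<\frac{k}{3m-1}$, so $g(1)=0<g(\beta)$ and $b=1=2a$. If $3\ell>5r-4$, then $z=\frac{k}{3m-1}<\frac12$, so $g(\beta)=0<g(1)$ and $b=\beta=\frac32\tau=3a$. If $3\ell=5r-4$, then $2a\le1\le b\le\beta=\frac32\tau\le3a$. This proves~\eqref{eq:ab}. \qed

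\section{Expansions of edge-critical graphs}\label{sec:critical}

\subsection{Proof of Theorem~\ref{thm:critical}}

We begin with one more property of the classes in Proposition~\ref{prop:main}.

\begin{lemma}\label{lem:three}
Under the hypotheses of Proposition~\ref{prop:main}, every class has at least $\frac{2\delta_{r-1}^+(\cH)}{3(\ell-r+1)}$ vertices, and any three vertices in one class have an $(\ell-1)$-clique in their common neighbourhood.
\end{lemma}

\begin{proof}
The first statement is part of Claim~\ref{cl:classes}. Denote the classes by $V_1,\dots,V_\ell$. Let $i\ne j$ and $y\in V_i$. The set $N(y)\setminus V_j$ contains no $(\ell-1)$-clique, so $\mu(N(y)\cap V_j)\ge\tau_y$ by Claim~\ref{cl:avoid}(a). In the same way $\tau_w\le\mu(V_i)$ for $w\in V_j$, and hence $\mu(V_j)\le D(w)<\frac32\tau_w\le\frac32\mu(V_i)$. Put $t=\mu(V_j\setminus N(y))$. Then $\mu(V_i)+t\le D(y)<\frac32\tau_y$, and so
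\[
t+\tau_y\le\mu(V_j)<\tfrac32\mu(V_i)<\tfrac32\left(\tfrac32\tau_y-t\right).
\]
It follows that
\begin{equation}\label{eq:half}
\mu(V_j\setminus N(y))<\tfrac12\tau_y.
\end{equation}

Now let $x,y,v\in V_i$ with $\tau_x\ge\max\{\tau_y,\tau_v\}$. By Claim~\ref{cl:gap}(a), $\rho(x,y)+\rho(x,v)<1+\tau_x$. So Claim~\ref{cl:avoid}(b) gives an $(\ell-2)$-clique $R\subseteq N(\{x,y,v\})$ with $\mu(N(R+x))\ge\tau_x$. The set $N(R+x)$ lies in a single class $V_j$ with $j\ne i$. By~\eqref{eq:half}, it contains a common neighbour of $y$ and $v$, which we add to $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Write $f=f(\ell,r)$. We may delete isolated vertices, since more than $fn$ vertices remain and the hypothesis is preserved. By Lemma~\ref{lem:embed}, the graph $G=\partial_{r-2}\cH$ is $F$-free for large $n$. By Theorem~\ref{thm:main}, it suffices to show that $G$ is $K_{\ell+1}$-free. For $F=K_{\ell+1}$ there is nothing more to prove, even when $\varepsilon=0$. So let $\varepsilon>0$, and suppose that $K$ is an $(\ell+1)$-clique of $G$.

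Let $s=|V(F)|$. Since $F$ is edge-critical, it is contained in each of the two graphs obtained from the complete $\ell$-partite graph with parts of size $s$ by adding an edge inside a part, or by adding a new vertex adjacent to all others. Theorem~\ref{thm:Erdos} and the second graph show that every neighbourhood in $G$ contains $o(n^\ell)$ cliques of size $\ell$, uniformly over all vertices. In particular, $G$ has $o(n^{\ell+1})$ cliques of size $\ell+1$.

For distinct $x,y\in K$, call an $\ell$-clique in $V\setminus K$ \emph{bad for $xy$} if at least $\ell-1$ of its vertices lie in $N(x)\cap N(y)$. There are $o(n^\ell)$ such cliques. Otherwise Theorem~\ref{thm:Erdos} gives $\ell$ disjoint $s$-sets all of whose transversals are bad for $xy$. At least $\ell-1$ of these sets lie in $N(x)\cap N(y)$, and adding $x$ and $y$ to the remaining one yields a copy of $F$ in $G$.

We now pass to a random subset, a standard device in co-degree problems (see, for example,~\cite{MZ}). Fix an integer $t$ that is large in terms of $\ell$, $r$ and $\varepsilon$, and let $X$ be a uniformly random $t$-subset of $V\setminus K$. We claim that for large $n$ the following hold simultaneously with positive probability.
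\begin{itemize}
\item[(i)] $G[X+x]$ is $K_{\ell+1}$-free for every $x\in K$, and $X$ contains no clique that is bad for a pair in $K$.
\item[(ii)] Every face $S\subseteq X\cup K$ with $|S|\le r-1$ has $|\Gamma(S)\cap X|\ge(f+\varepsilon/2)t$.
\end{itemize}
By the counts above, (i) fails with probability $o(1)$ as $n\to\infty$. For (ii), fix a face $S$ with $|S|\le r-1$ and condition on $S\setminus K\subseteq X$. The rest of $X$ is a uniformly random subset of $V\setminus(K\cup S)$ of size at least $t-r+1$, and $\Gamma(S)$ has density at least $f+3\varepsilon/4$ in this set. By Hoeffding's inequality for sampling without replacement~\cite{Ho}, $S$ violates (ii) with conditional probability at most $e^{-ct}$, where $c>0$ depends only on $\varepsilon$. The set $X\cup K$ has at most $(t+\ell+2)^{r-1}$ subsets of size at most $r-1$. So (ii) fails with probability at most $(t+\ell+2)^{r-1}e^{-ct}<\frac12$.

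Fix $X$ satisfying (i) and (ii). Let $\cH'$ be the $r$-graph on $X\cup K$ formed by the edges of $\cH$ that lie in $X\cup K$ and have at most one vertex in $K$. By (ii), every vertex of $X\cup K$ can be enlarged to an edge of $\cH'$ by adding vertices of $X$, and
\[
\delta_{r-1}^+(\cH')\ge(f+\varepsilon/2)t>f\cdot(t+\ell+1).
\]
The shadow graph $G'$ of $\cH'$ is a subgraph of $G$ in which $K$ is independent. By (i), it is $K_{\ell+1}$-free.

Proposition~\ref{prop:main} therefore applies to $\cH'$, and two distinct vertices $x,y\in K$ lie in the same class. Since $t$ is large, Lemma~\ref{lem:three} shows that this class also contains a vertex $v\in X$, and that the common neighbourhood of $x,y,v$ in $G'$ contains an $(\ell-1)$-clique $Q$. As $K$ is independent in $G'$, we have $Q\subseteq X$. Then $Q+v$ is bad for $xy$, contradicting (i).
\end{proof}

\subsection{Tightness of Theorem~\ref{thm:critical}}

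The shadow graph of $F^{(r)}$ contains $F$. If $F$ contains $K_{\ell+1}$, then the $r$-graphs $\mathcal W$ of Section~\ref{sec:tight} contain no copy of $F^{(r)}$. They can be arbitrarily large, they are not $\ell$-partite, and they satisfy $\delta_{r-1}^+(\mathcal W)=f(\ell,r)n$ when~\eqref{eq:ab} holds. So for these $F$ the constant $f(\ell,r)$ cannot be replaced by a smaller one.

\section{Concluding Remarks}\label{sec:remarks}

Lemma~\ref{lem:faces} with $S=\emptyset$ shows that a $\cK_{\ell+1}^r$-free $r$-graph on $n$ vertices has minimum positive co-degree at most $\frac{\ell-r+1}{\ell}n$. The balanced complete $\ell$-partite $r$-graph attains this when $\ell$ divides $n$. Theorem~\ref{thm:main} says exactly how far below this value $\ell$-partiteness persists. In view of Theorem~\ref{thm:extremal}, it is natural to look for the next threshold.

\begin{problem}
For $\ell\ge r\ge3$, determine the infimum of all $\gamma$ such that the shadow graph of every $n$-vertex $\cK_{\ell+1}^r$-free $r$-graph with $\delta_{r-1}^+>\gamma n$ has a homomorphism to $W_\ell(1,1)$.
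\end{problem}

The term $\varepsilon n$ in Theorem~\ref{thm:critical} is lost when we pass to a random subset, and it is not needed for $F=K_{\ell+1}$.

\begin{problem}
Does Theorem~\ref{thm:critical} hold with $\varepsilon=0$ for every edge-critical graph $F$ with chromatic number $\ell+1$?
\end{problem}

Hou, Li, Yang, Zeng and Zhang~\cite{HLYZZ} also asked for the optimal minimum \emph{degree} that forces a $\cK_{\ell+1}^r$-free $r$-graph to be $\ell$-partite. Our argument does not settle that question. Liu, Ren and Wang~\cite{LRW2} proved a tight minimum degree theorem for the $3$-uniform generalized triangle.

\begin{thebibliography}{99}

\bibitem{AES} B. Andr\'asfai, P. Erd\H{o}s and V. T. S\'os. On the connection between chromatic number, maximal clique and minimal degree of a graph. \emph{Discrete Math.}, 8:205--218, 1974.

\bibitem{BLP} J. Balogh, N. Lemons and C. Palmer. Maximum size intersecting families of bounded minimum positive co-degree. \emph{SIAM J. Discrete Math.}, 35:1525--1535, 2021.

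\bibitem{Br} S. Brandt. On the structure of graphs with bounded clique number. \emph{Combinatorica}, 23:693--696, 2003.

\bibitem{Er} P. Erd\H{o}s. On extremal problems of graphs and generalized graphs. \emph{Israel J. Math.}, 2:183--190, 1964.

\bibitem{ES} P. Erd\H{o}s and M. Simonovits. On a valence problem in extremal graph theory. \emph{Discrete Math.}, 5:323--334, 1973.

\bibitem{HLP} A. Halfpap, N. Lemons and C. Palmer. Positive co-degree density of hypergraphs. arXiv:2207.05639.

\bibitem{Ho} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{HLYZZ} J. Hou, H. Li, C. Yang, Q. Zeng and Y. Zhang. Two stability theorems for $\cK_{\ell+1}^r$-saturated hypergraphs. arXiv:2211.02838.

\bibitem{HLZ} J. Hou, X. Liu and H. Zhao. A criterion for Andr\'asfai--Erd\H{o}s--S\'os type theorems and applications. arXiv:2401.17219.

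\bibitem{LMR} X. Liu, D. Mubayi and C. Reiher. A unified approach to hypergraph stability. \emph{J. Combin. Theory Ser. B}, 158:36--62, 2023.

\bibitem{LRW2} X. Liu, S. Ren and J. Wang. Andr\'asfai--Erd\H{o}s--S\'os theorem for the generalized triangle. arXiv:2410.20832.

\bibitem{LRW} X. Liu, S. Ren and J. Wang. Positive codegree Andr\'asfai--Erd\H{o}s--S\'os theorem for the generalized triangle. arXiv:2411.07090.

\bibitem{Mu} D. Mubayi. A hypergraph extension of Tur\'an's theorem. \emph{J. Combin. Theory Ser. B}, 96:122--134, 2006.

\bibitem{MZ} D. Mubayi and Y. Zhao. Co-degree density of hypergraphs. \emph{J. Combin. Theory Ser. A}, 114:1118--1132, 2007.

\bibitem{Tu} P. Tur\'an. On an extremal problem in graph theory (in Hungarian). \emph{Mat. Fiz. Lapok}, 48:436--452, 1941.

\end{thebibliography}
\end{document}
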